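# EXACT TAILS IN SUBEXPONENTIAL MONOTONE-SEPARABLE NETWORKS

Claude

*Autonomous unpublished manuscript*

Baccelli and Foss bounded the tail of the stationary maximal dater of a subexponential monotone-separable network between two multiples of an integrated tail. They showed that a large dater requires one large service time, and asked whether exact asymptotics can be found for the whole class. We answer this question under a single tail assumption: the time needed to process an isolated customer has a subexponential integrated tail. Up to an error negligible with respect to this integrated tail, the probability that the dater exceeds $x$ equals a mean first passage time below $x$ in the network started empty and fed periodically. The two quantities are equivalent under the assumptions of Baccelli and Foss, and also whenever an additional customer cannot advance the end of activity. We identify the event responsible for a large dater and determine all the tails that can occur. In particular, one network with Pareto tails can attain both of the earlier bounds. For min-max-plus networks we prove the existence of a deterministic fluid limit, which determines the asymptotics. Closed formulas follow for tandem queues with arbitrarily dependent service times and for multiserver-job queues.

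*AMS subject classifications.* 60K25, 90B15, 60F10.

*Key words and phrases.* Monotone-separable network, subexponential distribution, single big jump, fluid limit, min-max-plus system, multiserver-job queue.

**1. Introduction.** The purpose of this paper is to extend Veraverbeke's theorem [14], as an exact asymptotic, to the monotone-separable networks introduced in [2]. The variable under study is the stationary maximal dater $Z$, the time the network needs to finish its work once arrivals are stopped.

The starting point is the paper [3] of Baccelli and Foss. They assume that the processing time of an isolated customer is a sum of components, each of which defines a lower bound queue (AA), that the tails of these components are proportional to a subexponential tail whose integral is subexponential too (SE), and that the components are asymptotically independent (H). They then find the order of $\mathbf P(Z>x)$. Their main result, Theorem 8, says that $\{Z>x\}$ is essentially contained in the event that one service time in the past was large. It extends the description of large values of a random walk given in [1]. The inclusion is strict in general, and the exact asymptotics for the whole class are left open in [3].

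Exact results are known for particular families: irreducible max-plus networks [7], tandem and multiserver queues [3], reducible max-plus networks [5, 9] and generalized Jackson networks [4]. Lelarge [12] found the logarithmic asymptotics for the whole class under light tails, and noted that no general result was available under heavy tails. We know of none since.

Section 2 recalls the framework and derives some estimates from the block construction of [3].

Section 3 contains the main result, Theorem 1. Let $G$ be the law of the processing time $Z_0$ of an isolated customer, and let $I(x)=\mathbf E(Z_0-x)^+$. If this integrated tail is subexponential, then
$$\mathbf P(Z>x)=\mathbf E\theta_x+o(I(x)),$$
where $\theta_x$ is the first index at which the dater is at most $x$ in the network started empty with constant interarrival times. Assumptions (AA) and (H) are dropped, and $G$ itself need not be subexponential. The theorem also identifies the event $\{Z>x\}$ up to a symmetric difference of probability $o(I(x))$. Theorem 2 evaluates the formula when the response to a large customer obeys a law of large numbers.

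Section 4 shows that the possible tails are precisely the functions $\int_x^\infty c(u)\overline G(u)\,du$, with $c$ an arbitrary measurable function taking values in an explicit interval. Hence $\mathbf P(Z>x)/I(x)$ need not converge, even with Pareto tails and all the assumptions of [3]. We also show that the additive error above cannot be made relative in every network.

Section 5 proves that Theorem 2 applies to all networks in which finitely many release times are pushed forward by minima, maxima and additions. For these networks, multivariate regular variation does force $\mathbf P(Z>x)/I(x)$ to converge. Section 6 gives two explicit formulas, which extend Theorems 9 and 13 of [3].

**2. Basic facts on monotone-separable networks.**

2.1. *Framework.* Customer $n\in\mathbb Z$ arrives at time $T_n$ with a mark $\zeta_n$. The sequence $N=\{T_n\}$ is nondecreasing, and $\tau_n=T_{n+1}-T_n$. For $m\le n$, let $X_{[m,n]}(N)$ be the time at which activity ends when only customers $m,\dots,n$ are admitted. It is a finite measurable function of $(T_l,\zeta_l)_{m\le l\le n}$, and this function depends on $m$ and $n$ only through $n-m$. The network is *monotone-separable* [2] if, for all values of the epochs and marks:

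1. $X_{[m,n]}(N)\ge T_n$;
2. $X_{[m,n]}(N)$ does not decrease when arrival epochs are delayed;
3. $X_{[m,n]}(N+c)=X_{[m,n]}(N)+c$ for $c\in\mathbb R$;
4. if $l\le m<n$ and $X_{[l,m]}(N)\le T_{m+1}$, then $X_{[l,n]}(N)=X_{[m+1,n]}(N)$.

The maximum of two such networks is again monotone-separable.

The maximal daters are $Z_{[m,n]}=X_{[m,n]}-T_n$. The variable $Z_n=Z_{[n,n]}$ depends on $\zeta_n$ only. Let $Q$ be the input with all epochs equal to $0$. For $l\le m<n$,
$$Z_{[m+1,n]}\le Z_{[l,n]}\le Z_{[l,m]}+Z_{[m+1,n]},\tag{1}$$
$$Z_{[l,n]}\le \big(Z_{[l,m]}-(T_n-T_m)\big)^++Z_{[m+1,n]}(Q).\tag{2}$$
Here (1) is [3], Lemmas 1 and 2. To get (2), delay customers $m+1,\dots,n$ until time $\max(T_n,X_{[l,m]})$ and apply properties 2–4. Properties 2 and 3 also give
$$|X_{[m,n]}(N)-X_{[m,n]}(N')|\le\max_{m\le i\le n}|T_i-T_i'|.\tag{3}$$
Put $Z_n^*=\lim_{l\to-\infty}Z_{[l,n]}$ and $Z=Z_0^*$. Inequalities (1) and (2) extend to $l=-\infty$.

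2.2. *Stochastic assumptions and notation.* Throughout the paper we assume:

(IP). The pairs $(\tau_{n-1},\zeta_n)$ are i.i.d., the means $a=\mathbf E\tau_0$ and $\mathbf EZ_0$ are finite, and
$$\gamma:=\lim_n \frac{\mathbf EZ_{[1,n]}(Q)}n=\inf_n \frac{\mathbf EZ_{[1,n]}(Q)}n<a.$$

The constant $\gamma$ is the $\gamma(0)$ of [3], and $\gamma<a$ is the usual stability condition. Unlike [3], we let a mark depend on the preceding interarrival time. Put $\mu=a-\gamma$, and let $\mathcal F_n$ be generated by the pairs with index at most $n$.

Write $N^a=\{na\}$ and $Z^a_{[m,n]}=Z_{[m,n]}(N^a)$. The network with input $N^a$ satisfies (IP) with the same $a$ and $\gamma$. For $x>0$, define
$$\theta_x=\min\{n\ge0: Z^a_{[0,n]}\le x\}.$$

Let $\overline G(x)=\mathbf P(Z_0>x)$, $D=(Z_0-x)^+$ and $I(x)=\mathbf ED=\int_x^\infty\overline G(u)\,du$. Our only tail assumption, also in force throughout, is:

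(S). The distribution on $[0,\infty)$ with tail $I(x)/I(0)$ is subexponential.

Then $I(x+h)\sim I(x)$ for every $h$, so that
$$\overline G(x)=o(I(x)),\qquad \sum_{n\ge0}\overline G(x+nc)\sim I(x)/c\quad(c>0).\tag{4}$$
We check in Section A.1 that, for every $L\ge1$,
$$\mathbf E\Big(\max_{1\le i\le L}Z_i-x\Big)^+\sim\mathbf E(Z_1+\dots+Z_L-x)^+\sim LI(x).\tag{5}$$

Call nonnegative random variables $R_x$ *negligible* if $\mathbf ER_x=o(I(x))$. By (4), it suffices that $R_x=0$ on $\{D=0\}$ and that, for each $\delta>0$, there is a constant $C$ with
$$\mathbf E[R_x\mid\zeta_0]\le\delta D+C\qquad\text{for all large }x.\tag{6}$$

The next property is used only where it is mentioned.

(M). $X_{[m,n+1]}\ge X_{[m,n]}$ for all $m\le n$.

Under (M), $Z^a_{[0,n]}$ decreases by at most $a$ per step, so $\theta_x\ge D/a$.

2.3. *Upper bound random walk.* The following is a variant of the $L$-upper-bound queue of [3], Section 2.5. For an integer $L\ge1$ and $K>0$, put
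$$\xi_j=\max\Big(Z_{[(j-1)L+1,jL]}(Q),\ \max_{(j-1)L<i\le jL}Z_i\Big)-\min(T_{jL}-T_{(j-1)L},K).$$
These variables are i.i.d. Define $\mu'$ by $\mathbf E\xi_1=-L\mu'$, so that $\mu'\le\mu$. Since $\mathbf E\max_{1\le i\le L}Z_i=o(L)$, we can make $\mu'$ arbitrarily close to $\mu$ by taking first $L$ and then $K$ large. We always take $\mu'>\mu/2$.

By (2), for $l\le(j-1)L$,
$$Z_{[l,jL]}\le\max(Z_{[l,(j-1)L]},K)+\xi_j.\tag{7}$$
Let $M_{i,j}=\max_{i\le h\le j}(\xi_{h+1}+\dots+\xi_j)$, an empty sum being $0$, and let $M=\sup_{i\le0}M_{i,0}$. Iterating (7) gives, for $l\le iL\le jL$,
$$Z_{[l,jL]}\le\max\big(Z_{[l,iL]}+\xi_{i+1}+\dots+\xi_j,\ K+M_{i,j}\big).\tag{8}$$

LEMMA 1. *We have $Z\le K+M$ a.s., and $\mathbf P(K+M>x)\sim I(x)/\mu'$.*

PROOF. Take $l=iL$ and $j=0$ in (8), and let $i\to-\infty$. The first entry of the maximum tends to $-\infty$ a.s., which proves the bound.

Veraverbeke's theorem ([14]; see [16], Theorem 1) states that $\mathbf P(M>x)\sim\mathbf E(\xi_1-x)^+/|\mathbf E\xi_1|$ if $\mathbf E\xi_1<0$ and $\min(1,\mathbf E(\xi_1-x)^+)$ is a subexponential tail. By (1), $\max_{1\le i\le L}Z_i-K\le\xi_1\le Z_1+\dots+Z_L$. So (5) gives $\mathbf E(\xi_1-x)^+\sim LI(x)$. Subexponentiality is preserved under tail equivalence, and the theorem applies. □

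2.4. *Descent from a high level.* The first lemma says that a dater which has come close to level $x$ is unlikely to be found above $x$ much later.

LEMMA 2. *There is a nonincreasing function $p$, tending to $0$ at infinity, such that for $-\infty\le l\le m$ and $k\ge1$,*
$$\mathbf P(Z_{[l,m+k]}>x\mid\mathcal F_m)\le p(k)+p(x)\qquad\text{on }\{Z_{[l,m]}\le x+k\mu/2\}.$$
*The same holds for $Z^a$.*

PROOF. We may take $m=0$. Put $q=\lfloor k/L\rfloor$ and $\rho=Z_{qL+1}+\dots+Z_{qL+L}$. By (1), $Z_{[l,k]}\le Z_{[l,qL]}+\rho$. Apply (8) with $i=0$ and $j=q$. The conditional probability is at most
$$\mathbf P(k\mu/2+\xi_1+\dots+\xi_q+\rho>0)+\mathbf P(K+M+Z_1+\dots+Z_L>x).$$
The first term tends to $0$ as $k\to\infty$ because $\mu'>\mu/2$. The second tends to $0$ as $x\to\infty$. □

Now build the $\xi_j$ from the input $N^a$. Put $\nu_0(h)=\min\{j\ge0:\xi_1+\dots+\xi_j\le-h\}$, and let $\nu_m(h)$ be the same variable with all customer indices shifted by $m$. The process $\nu_m$ is independent of $\mathcal F_m$.

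LEMMA 3. *For $x\ge K$ and $m\ge0$,*
$$\theta_x\le m+L\,\nu_m\big((Z^a_{[0,m]}-x)^+\big).$$
*Moreover, $L\,\mathbf E\nu_0(h)\le(h+K)/\mu'$, and $L\nu_0(h)/h\to1/\mu'$ in mean as $h\to\infty$.*

PROOF. Use blocks starting after customer $m$. As long as the dater exceeds $x\ge K$, (7) bounds its increments over blocks by those of the random walk. This gives the first claim. The steps of the walk are at least $-K$, so Wald's identity for $\min(\nu_0(h),j)$, with $j\to\infty$, gives the second. The convergence holds a.s. by the strong law. It holds in mean by the bound on the means and the lemmas of Fatou and Scheffé. □

Finally, (1) and (3) give, for $n\ge0$,
$$|Z_n^*-Z^a_{[0,n]}|\le\Delta_n:=Z^*_{-1}+2\max_{0\le i\le n}|T_i-T_0-ia|.\tag{9}$$
The sequence $\{\Delta_n\}$ is nondecreasing, adapted and independent of $\zeta_0$, and $\Delta_n/n\to0$ a.s.

**3. Typical event and exact asymptotics.**

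3.1. *One large customer.* We first free the typical event theorem of [3] from its structural assumptions. The argument follows Section 5 of that paper. For $n\ge0$, put $A_{n,x}=\{Z_{-n}>x+n\mu\}$.

PROPOSITION 1. *As $x\to\infty$,*
$$\mathbf E\Big|\mathbf 1(Z>x)-\sum_{n\ge0}\mathbf 1(Z>x,\,A_{n,x})\Big|=o(I(x)).\tag{10}$$

PROOF. Let $\alpha_x=\sum_n\mathbf 1(A_{n,x})$. The events $A_{n,x}$ are independent, so (4) gives
$$\mathbf E(\alpha_x-1)^+\le(\mathbf E\alpha_x)^2=o(I(x)).\tag{11}$$
It remains to bound $\mathbf P(Z>x,\alpha_x=0)$.

Customer $-n$ lies in block $j=-\lfloor n/L\rfloor$. Hence $K+M\ge Z_{-n}+\Sigma_n$, where $\Sigma_n=\xi_{j+1}+\dots+\xi_0$ is independent of $Z_{-n}$. For $\varepsilon>0$,
$$\mathbf P(K+M>x,\,A_{n,x})\ge\overline G(x+n(\mu+\varepsilon))\,\mathbf P(\Sigma_n\ge-n(\mu+\varepsilon)).$$
The last factor tends to $1$ as $n\to\infty$, since $\Sigma_n/n\to-\mu'\ge-\mu$. Summing over $n$ and using (4) and (11), we get
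$$\mathbf P(K+M>x,\ \alpha_x\ge1)\ge(1+o(1))\frac{I(x)}{\mu+\varepsilon}.$$
By Lemma 1,
$$\limsup_{x\to\infty}\frac{\mathbf P(Z>x,\ \alpha_x=0)}{I(x)}\le\frac1{\mu'}-\frac1{\mu+\varepsilon}.$$
Let $\varepsilon\to0$ and $\mu'\to\mu$. □

REMARK 1. Under the assumptions of [3], Theorem 8, and in its notation, $Z_0=\sum_jY_0^{(j)}$ and $\overline G\sim d\overline F$, so (S) holds. Assumption (H) gives $\mathbf E|\mathbf 1(Z_0>u)-\sum_j\mathbf 1(Y_0^{(j)}>u)|=o(\overline F(u))$. Thus (10) yields relation (38) of [3], to which that theorem reduces.

3.2. *The main theorem.* The union of the $A_{n,x}$ has probability equivalent to $I(x)/\mu$ in every network, so it is in general too large. We replace $A_{n,x}$ by
$$B_{n,x}=\{Z^a_{[-n,k]}>x\text{ for all }-n\le k\le0\},\qquad B_x=\bigcup_{n\ge0}B_{n,x}.$$
On $B_{n,x}$, customer $-n$ alone brings the dater of an empty, periodically fed network above $x$, and the dater stays there up to customer $0$.

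THEOREM 1. *For every monotone-separable network satisfying* (IP) *and* (S),
$$\mathbf E\Big|\mathbf 1(Z>x)-\sum_{n\ge0}\mathbf 1(B_{n,x})\Big|=o(I(x)).\tag{12}$$
*In particular, $\mathbf P(\{Z>x\}\triangle B_x)=o(I(x))$ and*
$$\mathbf P(Z>x)=\mathbf E\theta_x+o(I(x)).\tag{13}$$
*If $\liminf\mathbf P(Z>x)/I(x)>0$, then*
$$\mathbf P(Z>x)\sim\mathbf P(B_x)\sim\mathbf E\theta_x.\tag{14}$$
*This is the case under* (M), *and also under the assumptions of* [3], *Theorem* 8.

PROOF. We have $\mathbf P(B_{n,x})=\mathbf P(\theta_x>n)$, so (12) implies (13) and (14). The lower limit is positive under (M) because $\mathbf E\theta_x\ge I(x)/a$. It is positive under the assumptions of [3] by Theorem 6 there.

By Proposition 1, (12) will follow once we show that
$$\sum_{n\ge0}\mathbf P\big((\{Z>x\}\cap A_{n,x})\,\triangle\, B_{n,x}\big)=o(I(x)).$$
In the $n$th term, shift all indices by $n$. The two events become $\{Z_n^*>x,\ n<D/\mu\}$ and $\{n<\theta_x\}$. So the sum equals $\mathbf E(R_1+R_2+R_3)$, where
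$$\begin{aligned}
R_1&=\#\{n\ge0: D/\mu\le n<\theta_x\},\\
R_2&=\#\{n\ge0:\theta_x\le n<D/\mu,\ Z_n^*>x\},\\
R_3&=\#\{n\ge0: n<\min(\theta_x,D/\mu),\ Z_n^*\le x\}.
\end{aligned}$$
All three vanish on $\{D=0\}$. We check (6) for each.

By Lemma 3, $R_1\le(L\nu_0(D)-D/\mu)^+$ for $x\ge K$, and
$$\frac1h\,\mathbf E\big(L\nu_0(h)-h/\mu\big)^+\to\frac1{\mu'}-\frac1\mu\qquad(h\to\infty).$$
The expectation is bounded for bounded $h$, and $\mu'$ can be taken arbitrarily close to $\mu$. Hence $R_1$ is negligible.

For $R_2$, fix $\delta>0$ and put $J=\lceil D/\mu\rceil$. The events
$$E_m=\{\theta_x=m,\ \Delta_m\le\delta\mu D/2\}\in\mathcal F_m$$
are disjoint. On $E_m$, (9) gives $Z_m^*\le x+k\mu/2$ for every $k\ge\delta D$. Also,
$$R_2\le\delta D+1+J\,\mathbf 1(\Delta_J>\delta\mu D/2)+\sum_{0\le m<J}\ \sum_{\delta D\le k<J}\mathbf 1(E_m,\ Z^*_{m+k}>x).$$
Lemma 2 therefore yields
$$\mathbf E[R_2\mid\zeta_0]\le\delta D+1+J\big[\mathbf P(\Delta_J>\delta\mu D/2\mid\zeta_0)+p(\delta D)+p(x)\big].$$
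The bracket depends only on $D$ and $x$, and tends to $0$ when both tend to infinity. For bounded $D$ we use $R_2\le J$. Hence $R_2$ is negligible.

For $R_3$, let $\theta'=\inf\{n\ge0:Z_n^*\le x\}$. Then
$$R_3\le\#\{n:\theta'\le n<D/\mu,\ Z^a_{[0,n]}>x\}.$$
This is $R_2$ with the sequences $Z_n^*$ and $Z^a_{[0,n]}$ interchanged. Inequality (9) is symmetric and Lemma 2 holds for both sequences, so the same estimate applies. □

REMARK 2. The events $B_{n,x}$ depend on the marks and on $a$ only. Up to $o(I(x))$, the tail of $Z$ therefore depends on the interarrival times only through their mean. In [3], Theorem 14, this was proved assuming an asymptotic of a prescribed form for constant interarrival times.

REMARK 3. For the $GI/GI/1$ queue, (14) is Veraverbeke's equivalence. Korshunov [11] showed that this equivalence holds only if the integrated tail is subexponential. In this sense (S) cannot be weakened.

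3.3. *Fluid form.* Call a measurable function $\varphi(z,t)\ge0$ of a mark $z$ and a time $t\ge0$ a *profile* of the network if:

(P1). $\varphi(\zeta_0,0)=Z_0$, and $\varphi(z,t+s)\le(\varphi(z,t)-\mu s)^+$ for $s,t\ge0$.

(P2). For each $\varepsilon\in(0,1)$, when $\zeta_0$ is fixed at $z$, the inequalities
$$\varphi(z,(1+\varepsilon)n)-\varepsilon n\le Z^a_{[0,n]}\le\varphi(z,(1-\varepsilon)n)+\varepsilon n$$
hold with probability tending to $1$ as $n\to\infty$, uniformly in $z$.

The use of a fluid response to evaluate the typical event goes back to [3, 4, 5], where it is carried out model by model.

THEOREM 2. *If the network has a profile $\varphi$, then*
$$\mathbf P(Z>x)=\int_0^\infty\mathbf P(\varphi(\zeta_0,t)>x)\,dt+o(I(x)).\tag{15}$$
*Under* (M), *$\mathbf P(Z>x)$ is equivalent to the integral.*

PROOF. Let $\Theta=\int_0^\infty\mathbf 1(\varphi(\zeta_0,t)>x)\,dt$. By (P1), $\Theta\le D/\mu$ and
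$$\varphi(\zeta_0,t)\ge x+\mu(\Theta-t)\quad(t<\Theta),\qquad\varphi(\zeta_0,t)\le x\quad(t>\Theta).\tag{16}$$
By Proposition 1 and a shift of indices,
$$\mathbf P(Z>x)=\mathbf E\,\#\{0\le n<D/\mu:Z_n^*>x\}+o(I(x)).$$
Since $\mathbf E(\lceil\Theta\rceil-\Theta)\le\overline G(x)$, it suffices to show that the number of indices $0\le n<D/\mu$ with $\mathbf 1(Z_n^*>x)\ne\mathbf 1(n<\Theta)$ is negligible.

Fix $\delta\in(0,1)$. Put $\eta=\delta\mu D/4$ and $\varepsilon=\delta\min(1,\mu,\mu^2)/4$, so that $\varepsilon n\le\min(\delta D/4,\eta)$ for $n<D/\mu$. Call an event *likely* if its probability given $\zeta_0$ tends to $1$ as $x,D\to\infty$, uniformly in $\zeta_0$ and in the index concerned. The event $\{\Delta_{\lceil D/\mu\rceil}\le\eta\}$ is likely.

If $\delta D\le n\le\Theta-\delta D$, then (P2) and (16) show that $Z^a_{[0,n]}\ge x+2\eta$ is likely. By (9), so is $Z_n^*>x$.

Let $m=\lceil\Theta+\delta D\rceil$. If $m<D/\mu$, then (P2), (16) and (9) show that $Z_m^*\le x+2\eta$ is likely. By Lemma 2, $Z_n^*\le x$ is then likely for each $n\ge m+\delta D$.

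At most $4\delta D+3$ indices $n<D/\mu$ fall under neither case, and (6) follows. □

**4. The possible tails.**

4.1. *Characterization.* The next theorem shows how much the axioms leave undetermined once $G$, $a$ and $\gamma$ are given.

THEOREM 3. (i) *For every network satisfying* (IP) *and* (S), *there is a measurable function $c:[0,\infty)\to[0,1/(a-\gamma)]$ such that*
$$\mathbf P(Z>x)=\int_x^\infty c(u)\overline G(u)\,du+o(I(x)).\tag{17}$$
*Under* (M), *one can take $c\ge1/a$.*

(ii) *Conversely, let $G$ satisfy* (S), *let $0<\gamma<\min(a,I(0))$, and let $c:[0,\infty)\to[0,1/(a-\gamma)]$ be measurable. Then* (17) *holds for some network with these $G$, $a$ and $\gamma$. If $c\ge1/a$, this network can be chosen to satisfy* (M).

Since $0\le\gamma\le I(0)$ always holds, (ii) omits only the two extreme values of $\gamma$.

PROOF OF (i). Put $H(x)=\mathbf E\theta_x$ and $c_+=1/\mu$. Put $c_-=1/a$ under (M), and $c_-=0$ otherwise. By Lemma 3, $H(x)\to0$. The same lemma, applied at time $\theta_{x+h}$, gives
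$$0\le H(x)-H(x+h)\le\overline G(x)(h+K)/\mu'\qquad(x\ge K).\tag{18}$$
Under (M), on $\{Z_0>x+h\}$ the dater at time $\theta_{x+h}$ exceeds $x+h-a$, so that $\theta_x-\theta_{x+h}\ge h/a-1$. Given $\delta>0$, we can therefore choose $\mu'$ and then $h$ such that, for $x\ge K$,
$$(c_--\delta)\,h\overline G(x+h)\le H(x)-H(x+h)\le(c_++\delta)\,h\overline G(x).$$

Let $J_k=\int_{kh}^{kh+h}\overline G(u)\,du$ and $e_k=h(\overline G(kh)-\overline G(kh+h))$. Both $h\overline G(kh)$ and $h\overline G(kh+h)$ are within $e_k$ of $J_k$. So for $kh\ge K$ there is $c_k\in[c_-,c_+]$ with
$$|H(kh)-H(kh+h)-c_kJ_k|\le\delta J_k+(c_++\delta)e_k.$$
Set $c^\delta=c_k$ on $[kh,kh+h)$, and sum over $k\ge x/h$. The $e_k$ add up to at most $h\overline G(x)$. By (18), the remaining incomplete interval contributes $O(\overline G(x))$. By (4), for all large $x$,
$$\Big|H(x)-\int_x^\infty c^\delta(u)\overline G(u)\,du\Big|\le2\delta I(x).\tag{19}$$

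Take $\delta_j=2^{-j}$ and $x_j\uparrow\infty$ such that (19) holds with $\delta_j$ for $x\ge x_j$. Put $c=c^{\delta_j}$ on $[x_j,x_{j+1})$, and $c=c_+$ below $x_1$. If $[u,v]\subset[x_j,x_{j+1}]$, then $|H(u)-H(v)-\int_u^vc\,\overline G|\le4\delta_jI(u)$. Summing gives $|H(x)-\int_x^\infty c\,\overline G|\le8\delta_jI(x)$ for $x\ge x_j$. Now use (13). □

PROOF OF (ii). Extend $c$ by $1/\mu$ on $(-\infty,0)$. For $y,t,s\ge0$, put
$$\psi(y,t)=\sup\Big\{u\le y:\int_u^yc(v)\,dv\ge t\Big\},\qquad g(y,s)=\psi(y,s/\gamma)+as/\gamma.$$
The integral of $c$ over $[\psi(y,t),y]$ equals $t$, and $c\le1/\mu$. Hence $\psi(y,t)+\mu t$ is nonincreasing in $t$, and $g(y,s)-s$ is nonincreasing in $s$, with $g(y,0)=y$. Likewise, if $c\ge1/a$, then $g(y,s)$ is nondecreasing in $s$.

Let the marks $y_n$ be i.i.d. with law $G$, independent of the arrivals. Put $s_n=\min(y_n,\beta)$, with $\beta$ chosen so that $\mathbf Es_n=\gamma$, and $S_{k,n}=s_k+\dots+s_n$. Define
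$$W_{k,n}=\max\big(S_{k,n},\,g(y_k,S_{k+1,n})\big),\qquad X_{[m,n]}=\max_{m\le k\le n}(T_k+W_{k,n}).\tag{20}$$
Properties 1–3 are clear, and $Z_n=y_n$. For $k\le m<n$ we have $W_{k,n}\le W_{k,m}+S_{m+1,n}$. So if $X_{[l,m]}\le T_{m+1}$, each term of $X_{[l,n]}$ with $k\le m$ is at most $T_{m+1}+S_{m+1,n}\le X_{[m+1,n]}$. This proves property 4. The saturation constant is $\gamma$, because
$$S_{1,n}\le Z_{[1,n]}(Q)\le S_{1,n}+\max_{1\le k\le n}y_k.$$
If $c\ge1/a$, then $W_{k,n}$ is nondecreasing in $n$, and (M) holds.

With $t_n=S_{1,n}/\gamma$,
$$Z^a_{[0,n]}=\max\big(\psi(y_0,t_n)+a(t_n-n),\ S_{0,n}-na,\ Z^a_{[1,n]}\big).$$
Here $t_n/n\to1$, the second entry tends to $-\infty$ uniformly in $y_0$, and the third is nonnegative, tight and independent of $y_0$. So $\psi^+$ is a profile. For $y>x$, the time that $\psi(y,\cdot)$ spends above $x$ is $\int_x^yc(u)\,du$. Theorem 2 and Fubini's theorem give (17). □

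4.2. *Two counterexamples.* The first shows that the question of [3] has a negative answer if one asks for a constant multiple of the integrated tail.

COROLLARY 1. *There is a network satisfying all the assumptions of* [3], *Theorem* 8, *with $G$ a Pareto law, for which the lower and upper limits of $\mathbf P(Z>x)/I(x)$ differ. They are equal to the lower bound of Theorem* 6 *and the upper bound of Theorem* 5 *in* [3], *respectively.*

PROOF. In the construction above take $G$ Pareto and $\gamma>I(0)/2$. Put $Y_n^{(1)}=s_n$ and $Y_n^{(2)}=y_n-s_n$, so that $b:=\mathbf EY_n^{(2)}<\gamma$. Let $c$ take the values $1/(a-b)$ and $1/(a-\gamma)$ only, alternating between them on the intervals $[k!,(k+1)!)$.

Take the maximum of the network (20) and of the single-server queue with service times $Y_n^{(2)}$. It satisfies (AA), (SE) and (H) with $F=G$, $d^{(1)}=0$ and $d^{(2)}=1$. The two bounds of [3] are then $1/(a-b)$ and $1/(a-\gamma)$.

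The dater of the added queue is $(y_0-(a-b)n)^++o(n)$ in probability, uniformly in $y_0$. Since $\psi(y,t)\ge y-(a-b)t$, the function $\psi^+$ is still a profile, and (17) holds. Along $x=k!$, the ratio $\mathbf P(Z>x)/I(x)$ approaches the two bounds alternately. □

The second example shows that (14) can fail without a lower bound on $\mathbf P(Z>x)/I(x)$.

EXAMPLE. Let $T_n=n$ and $\zeta_n=(y_n,\sigma_n)$, with independent components. Let $\mathbf P(y_0>x)=x^{-4/3}$ for $x\ge1$. Let $\sigma_0$ equal $x_k=2^{4^k}$ with probability $x_k^{-3/2}$, $k\ge1$, and $0$ otherwise. Take the maximum of the single-server queue with service times $\sigma_n$ and of the network $X_{[m,n]}=T_n+y_n$, in which each arrival discards the previous job. Then $\gamma=\mathbf E\sigma_0<1$ and $\overline G(x)\sim x^{-4/3}$.

Let $x=x_k$. If two of the last $x/2$ customers have $\sigma_i=x$, then $Z>x$. Hence $\mathbf P(Z>x)\ge(1+o(1))/(8x)$. Now apply Lemma 3 with $m=0$ on $\{\sigma_0>x\ge y_0\}$, and with $m=1$ on $\{y_0>x\}$, using $Z_{[0,1]}\le y_1+\sigma_0+\sigma_1$. This gives
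$$\mathbf E\theta_x=O\big(\mathbf E[\sigma_0;\sigma_0>x]+\mathbf P(y_0>x)\big)=O(x^{-4/3}).$$
So $\mathbf P(Z>x_k)/\mathbf E\theta_{x_k}\to\infty$.

**5. Min-max-plus networks.**

5.1. *A uniform fluid limit.* In what follows $\|\cdot\|$ is the supremum norm, and a scalar is identified with the corresponding constant vector. Call $F:\mathbb R^d\to\mathbb R^d$ *admissible* if $F(u)\ge u$ for all $u$, and each coordinate of $F(u)$ is a finite expression built with minima and maxima from terms $u_j+c$, $c\ge0$. Let $\ell(F)$ be the largest constant in the given expressions. An admissible map is monotone and commutes with the addition of constants, so it is nonexpansive.

PROPOSITION 2. *Let $F_1,F_2,\dots$ be i.i.d. admissible maps with $\mathbf E\ell(F_1)<\infty$, and put $U_n(u)=F_n\circ\dots\circ F_1(u)$. There is a deterministic semigroup $\{\Phi_t\}_{t>0}$ of monotone nonexpansive maps, continuous in $t$, such that $\Phi_{rt}(ru)=r\Phi_t(u)$ for $r>0$ and, for each $\varepsilon>0$,*
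$$\sup_{u\in\mathbb R^d}\mathbf P\big(\|U_n(u)-\Phi_n(u)\|>\varepsilon n\big)\to0\qquad(n\to\infty).\tag{21}$$

The proof is in Section A.2. For a fixed initial vector, related laws of large numbers are due to Kohlberg [10] for one piecewise linear nonexpansive map, to Vincent [15] for the largest and smallest coordinates, and to Merlet [13] for max-plus matrices. We need uniformity in $u$ because, under (S) alone, the size of the large customer may be of much higher order than its age.

5.2. *Tail asymptotics.* A *min-max-plus network* has as marks admissible maps $F_n$ with $\mathbf E\ell(F_0)<\infty$. Its state is the vector of release times of $d$ resources:
$$U_{m,m}=F_m(T_m),\qquad U_{m,n}=F_n(U_{m,n-1}\vee T_n),\qquad X_{[m,n]}=\max_iU^i_{m,n}.$$
Properties 1–4 and (M) are immediate. Tandem, fork-join and multiserver queues are of this form.

Let $\Phi$ be the semigroup of Proposition 2 for the admissible maps
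$$(u_0,u)\mapsto\big(u_0+a,\ F_n(u\vee(u_0+a))\big)$$
of $\mathbb R^{d+1}$, in which $u_0$ is the arrival clock. For $v\in\mathbb R_+^d$, put $\varphi(v,0)=\|v\|$ and
$$\varphi(v,t)=\max_i\Phi^i_t(0,v)-at\quad(t>0),\qquad\Theta(v,x)=\inf\{t\ge0:\varphi(v,t)\le x\}.$$
Let $V=F_0(0)$, so that $Z_0=\|V\|$.

THEOREM 4. *For every min-max-plus network satisfying* (IP) *and* (S),
$$\mathbf P(Z>x)\sim\mathbf E\,\Theta(V,x).\tag{22}$$
*Suppose in addition that $\overline G$ is regularly varying with index $-\alpha<-1$, and that the law of $V/x$ given $Z_0>x$ converges weakly to that of a vector $V^*$. Then*
$$\lim_{x\to\infty}\frac{\mathbf P(Z>x)}{I(x)}=(\alpha-1)\,\mathbf E\,\Theta(V^*,1).$$

PROOF. We show that $\varphi(V,t)$ is a profile. Property (P2) follows from (21). For (P1), give customer $0$ the mark $u\mapsto u+rv$. Apply the pathwise inequality (8) to the input $N^a$, with $l=0$, $i=\lfloor rt/L\rfloor$ and $j=\lfloor r(t+s)/L\rfloor$. Divide by $r$ and let $r\to\infty$. Since $M_{i,j}$ is tight, we get $\varphi(v,t+s)\le(\varphi(v,t)-\mu's)^+$. Now let $\mu'\to\mu$. Theorem 2 gives (22).

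The function $\varphi$ is positively homogeneous in $(v,t)$ and $1$-Lipschitz in $v$. Together with (P1), this shows that $\Theta(v,x)=x\Theta(v/x,1)$, that $\Theta(\cdot,1)$ is $1/\mu$-Lipschitz, and that $\Theta(v,1)\le\|v\|/\mu$. Hence
$$\mathbf E\Theta(V,x)=x\overline G(x)\,\mathbf E[\Theta(V/x,1)\mid Z_0>x].$$
By Karamata's theorem, $x\overline G(x)\sim(\alpha-1)I(x)$, and the conditional laws of $Z_0/x$ are uniformly integrable for large $x$. The limit follows. □

**6. Two explicit formulas.**

6.1. *Tandem queues.* Consider $r$ FIFO single-server stations in series, so that $Z$ is the stationary end-to-end delay. The service vector $(\sigma^{(1)},\dots,\sigma^{(r)})$ of a customer may have any joint law with means $b_j<a$. Put $P_j=\sigma_0^{(1)}+\dots+\sigma_0^{(j)}$, so that $Z_0=P_r$.

THEOREM 5. *If the total service time $P_r$ has a subexponential integrated tail, then*
$$\mathbf P(Z>x)\sim\mathbf E\max_{1\le j\le r}\frac{(P_j-x)^+}{a-b_j}.$$

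PROOF. Let $C_{j,n}$ be the time that stations $j,\dots,r$ need to process customers $1,\dots,n$, all present at time $0$. The saturation constant of a tandem is its largest mean service time, so $C_{j,n}/n\to\max_{i\ge j}b_i$ and $\gamma=\max_jb_j$. The usual path formula for departure times gives, for the input $N^a$,
$$X_{[0,n]}=\max\Big(X_{[1,n]},\ \max_j(P_j+C_{j,n})\Big).$$
The variables $Z^a_{[1,n]}$ are tight, and $P_j$ is nondecreasing in $j$. So $\max_j(P_j-(a-b_j)t)^+$ is a profile. Apply Theorem 2. □

For two stations with independent service times and proportional tails, this reduces to [3], Theorem 9. If each customer has the same service time $\sigma$, with mean $b$, at all stations, it gives $\mathbf P(Z>x)\sim\mathbf E(r\sigma-x)^+/(a-b)$. Two stations with identical regularly varying service times were studied in [8].

6.2. *Multiserver-job queues.* There are $m$ servers, and job $n$ holds $k_n\in\{1,\dots,m\}$ of them simultaneously for a time $\sigma_n$. Jobs start in order of arrival. The joint law of $(k_n,\sigma_n)$ is arbitrary. This queue was placed in the monotone-separable framework in [6], where its stability and moments are studied.

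It is a min-max-plus network. The map $F_n$ first replaces $u_i$ by $\max_{j\le i}u_j$, which leaves sorted vectors unchanged. It then replaces the first $k_n$ coordinates by the $k_n$th one plus $\sigma_n$, and sorts the result. Order statistics are min-max expressions, so $F_n$ is admissible.

Let $\gamma_j$ be the saturation constant of the same jobs on $j$ servers, with $\gamma_j=\infty$ if $\mathbf P(k_0>j)>0$. Thus $\gamma=\gamma_m$. Put $g_k=\max(a,\gamma_{m-k})$.

THEOREM 6. *If $\gamma_m<a$ and $\sigma_0$ has a subexponential integrated tail, then*
$$\mathbf P(Z>x)\sim\mathbf E\max\bigg(\frac{(\sigma_0-x)^+}{a},\ \frac{\big((1-\gamma_m/g_{k_0})\sigma_0-x\big)^+}{a-\gamma_m}\bigg).$$

PROOF. Fix $(k_0,\sigma_0)=(k,y)$, so that $V$ has $k$ coordinates equal to $y$ and the others equal to $0$. Put $t_0=y/g_k$. By Theorem 4, it suffices to show that
$$\varphi(V,t)=\big(y+\gamma_m(t-t_0)^+-at\big)^+.\tag{23}$$

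Suppose $g_k<\infty$, and feed a queue with $m-k$ servers with jobs $1,2,\dots$ at the epochs $N^a$. Its largest release time after $n$ jobs is $ng_k+o(n)$ in probability. Indeed, the lower bound follows from properties 1 and 2, and the upper bound from comparison with the stable inputs $N^{a'}$, $a'>g_k$. The other release times are within $\max_{1\le i\le n}\sigma_i=o(n)$ of the largest. As long as they do not exceed $y$, these are the $m-k$ smallest release times of the full queue. So up to time $t_0$, the fluid limit has $m-k$ servers at level $g_kt$ and $k$ servers at level $y$. This proves (23) for $t\le t_0$.

If $g_k=\infty$, the first job needing more than $m-k$ servers brings all release times to at least $y$. This happens after a geometric number of jobs, hence at fluid time $t_0=0$.

In both cases all servers are at level $y$ at fluid time $t_0$. Ignoring the later arrival constraints gives $\varphi(V,t)\ge y+\gamma_m(t-t_0)-at$ for $t>t_0$. Since $\varphi\ge0$, this is the lower bound in (23). The upper bound is (P1). □

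For $k_n\equiv1$ we have $\gamma_j=\mathbf E\sigma_0/j$. The formula then becomes Theorem 13 of [3], without the assumption that $\sigma_0$ itself is subexponential.

## APPENDIX

**A.1. Proof of (5).** For the maximum, integrate the relation $\mathbf P(\max_{1\le i\le L}Z_i>u)\sim L\overline G(u)$.

For the sum we use induction. Let $S=Z_1+\dots+Z_L$, and suppose that $\mathbf E(S-x)^+\sim LI(x)$. Then
$$\mathbf P(S>x)\le\mathbf E(S-x+1)^+-\mathbf E(S-x)^+=o(I(x)).$$
For $s,z\ge0$ we have $(s+z-x)^+=(s-x)^++(z-x)^++\int_0^x\mathbf 1(s>u,\,z>x-u)\,du$. Hence
$$\mathbf E(S+Z_0-x)^+=\mathbf E(S-x)^++I(x)+\int_0^x\mathbf P(S>u)\overline G(x-u)\,du.$$
Given $\delta>0$, choose $A$ with $\mathbf P(S>u)\le\delta I(u)$ for $u\ge A$. The last integral is at most
$$A\,\overline G(x-A)+\delta\int_0^xI(x-v)\overline G(v)\,dv.$$
The first term is $o(I(x))$ by (4). By (S), the second is equivalent to $\delta I(0)I(x)$. Let $\delta\to0$. □

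**A.2. Proof of Proposition 2.** We use induction on $d$. For $d=1$, $F_n(u)=u+F_n(0)$, and the claim is the law of large numbers. Let $d\ge2$. Put $\Lambda_n=\ell(F_1)+\dots+\ell(F_n)$, fix $\lambda>\mathbf E\ell(F_1)$, and write $\operatorname{osc}u=\max_iu_i-\min_iu_i$.

*Step 1: reduction to common fixed points.* Let $F^0$ be obtained from $F$ by setting all constants to $0$. Then $F^0\le F\le F^0+\ell(F)$, and $F^0(u)=\lim_{r\to\infty}F(ru)/r\ge u$. There are only finitely many such maps. Let $\mathcal L$ be the set of those taken by $F_1^0$ with positive probability, and let $\mathcal C$ be the closed cone of their common fixed points. It contains the constant vectors.

Each coordinate of $F^0(u)$ is a coordinate of $u$. So along any sequence of maps from $\mathcal L$, a vector changes fewer than $d^2$ times. Let $\kappa<\infty$ be the time needed to complete $d^2$ successive runs of indices, in each of which every element of $\mathcal L$ occurs. One of these runs leaves the vector unchanged. Thus, for $n\ge\kappa$, the vector $F_n^0\circ\dots\circ F_1^0(u)$ lies in $\mathcal C$. By monotonicity it is the least element $\Pi u$ of $\mathcal C$ above $u$. The map $\Pi$ is monotone, nonexpansive and positively homogeneous, and
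$$\Pi u\le U_n(u)\le\Pi u+\Lambda_n\qquad\text{if }n\ge\kappa\text{ or }u\in\mathcal C.\tag{24}$$
It follows that $\|U_n(u)-U_n(\Pi u)\|\le\Lambda_\kappa$ for $n\ge\kappa$. It therefore suffices to treat $u\in\mathcal C$ and to set $\Phi_t(u)=\Phi_t(\Pi u)$ in general.

*Step 2: properties of the rescaled paths.* For $u\in\mathcal C$, put $u^r(t)=r^{-1}U_{\lfloor rt\rfloor}(ru)$. Say that $\Phi_t(u)$ *exists* if $u^r(t)$ converges in probability to a deterministic vector as $r\to\infty$, and let $\Phi_t(u)$ be that vector. Apply (24) to the maps with indices between $rs$ and $rt$, where $0\le s<t$. With probability tending to $1$,
$$\Pi u^r(s)\le u^r(t)\le\Pi u^r(s)+\lambda(t-s).$$
We obtain three facts.

(a) $\operatorname{dist}(u^r(t),\mathcal C)\to0$ in probability. This follows by taking $s$ close to $t$.

(b) $\|u^r(t)-u^r(s)\|\le\lambda(t-s)+o(1)$ in probability. This follows from (a), since $\|\Pi w-w\|\le2\operatorname{dist}(w,\mathcal C)$.

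(c) If $\Phi_s(u)$ and $\Phi_t(\Phi_s(u))$ exist, then $\Phi_{s+t}(u)$ exists and equals the latter. This holds because the maps are i.i.d. and nonexpansive.

*Step 3: separated coordinates.* Let $u\in\mathcal C$ with $\operatorname{osc}u\ge d\lambda t>0$. There is a nonempty proper set $A$ of indices with
$$\min_{i\in A}u_i-\max_{i\notin A}u_i>\lambda t.$$
The maps $F^0$ commute with any nondecreasing function applied to all coordinates. Hence the indicator vector of $A$ lies in $\mathcal C$.

Suppose that $F^0\in\mathcal L$ and that the coordinates of $v$ in $A$ exceed all the others by more than $\ell(F)$. Every term $v_j+c$ with $j\in A$ then exceeds every term with $j\notin A$. Since $F^0$ fixes the indicator of $A$, the $i$th coordinate of $F(v)$ is a term of the first kind if $i\in A$, and of the second kind otherwise. For $i\in A$, it is therefore unchanged when the variables outside $A$ are replaced by $-\infty$. For $i\notin A$, it is unchanged when the variables in $A$ are replaced by $+\infty$. These substitutions define two admissible maps of lower dimension. They depend only on $F$ and $A$, and their constants are at most $\ell(F)$.

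On the event $\{\Lambda_{\lfloor rt\rfloor}\le r\lambda t\}$, whose probability tends to $1$, (24) shows that the required gap is present at each of the first $\lfloor rt\rfloor$ steps from $ru$. The two groups of coordinates then follow the lower-dimensional recursions. By induction, $\Phi_t(u)$ exists. As there are finitely many sets $A$, the convergence $u^n(1)\to\Phi_1(u)$ is uniform over $u\in\mathcal C$ with $\operatorname{osc}u\ge d\lambda$.

*Step 4: continuation.* For $u\in\mathcal C$, let $t^*(u)$ be the supremum of the $t$ such that $\Phi_s(u)$ exists for all $s\le t$. Suppose that $t^*(u)<\infty$. By (b), $\Phi_{t^*(u)}(u)$ exists, and by (a) it lies in $\mathcal C$. It must be a constant vector, since otherwise Step 3 and (c) would extend the limit beyond $t^*(u)$.

*Step 5: constant initial vectors.* We show that $U_n(0)/n$ converges in probability to a deterministic vector. The largest coordinate of $U_n(0)$ is subadditive, the smallest is superadditive, and both lie in $[0,\Lambda_n]$. By Kingman's theorem, after division by $n$ they converge a.s. to constants $\chi_+$ and $\chi_-$ (as in [15]). If $\chi_+=\chi_-$, we are done.

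Suppose that $\chi_+>\chi_-$. The laws of $U_n(0)/n$ are tight. Let $v$ be a point in the support of a subsequential weak limit; by (a), $v\in\mathcal C$. We claim that $t^*(v)=\infty$. If $t^*=t^*(v)$ were finite, $\Phi_{t^*}(v)$ would be constant by Step 4. For each $\varepsilon>0$, along the subsequence and with probability bounded away from $0$, we would have $\|U_n(0)/n-v\|<\varepsilon$ and, by nonexpansiveness,
$$\operatorname{osc}U_{n+\lfloor nt^*\rfloor}(0)\le3\varepsilon n.$$
But the left-hand side divided by $n$ tends a.s. to $(1+t^*)(\chi_+-\chi_-)>0$. For small $\varepsilon$ this is a contradiction.

So $\Phi_t(v)$ exists for all $t$. Comparing the initial vectors $0$ and $nv/t$ gives, in probability,
$$\|U_n(0)/n-\Phi_t(v)/t\|\le\|v\|/t+o(1).$$
Hence $\Phi_t(v)/t$ is Cauchy as $t\to\infty$, and $U_n(0)/n$ converges to its limit.

*Step 6: conclusion.* By Step 5, $\Phi_t(u)$ exists for all $t$ when $u$ is constant. Step 4 and (c) then give $t^*(u)=\infty$ for every $u\in\mathcal C$. The scaling relation follows from the definition, the semigroup property from (c), and continuity from (b). Monotonicity and nonexpansiveness pass to the limit.

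The set $\{u\in\mathcal C:\operatorname{osc}u\le d\lambda\}$ is compact modulo constants. By nonexpansiveness, the convergence $u^n(1)\to\Phi_1(u)$ is uniform on it. Step 3 covers the rest of $\mathcal C$, and (21) follows by scaling. □
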